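\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathfrak I}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{$\K_2$ Factors of Koszul Algebras by Dimension Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\K_2$ algebra, Koszul algebra, Yoneda product, syzygy, face ring}

\begin{abstract}
Conner and Shelton proved that a factor $B=A/\I$ of a Koszul algebra is $\K_2$
provided $\I$ is a $\K_2$ module and $B$ acts trivially on $\Ext_A(B,k)$. We give a
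short proof that replaces their spectral sequence analysis by one induction on the
syzygies of $k$. The argument also applies when $A$ is only $\K_2$, as long as
$\Ext^2_B(k,k)$ maps onto $\Ext^2_A(k,k)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. A \emph{graded $k$-algebra} will be an algebra
$A=\bigoplus_{i\ge 0}A_i$ with $A_0=k$ that is generated by the finite-dimensional
space $A_1$. An \emph{ideal} will be a graded two-sided ideal contained in
$A_{\ge 2}$. We put $A_+=A_{\ge 1}$, regard $k=A/A_+$ as an $A$-module, and write
$E(A)=\bigoplus_i E^i(A)$, with $E^i(A)=\Ext^i_A(k,k)$, for the Yoneda algebra.

The algebra $A$ is Koszul when $E^1(A)$ generates $E(A)$. To allow relations of
degree greater than two, Cassidy and Shelton \cite{CS} studied the algebras for which
$E^1(A)$ and $E^2(A)$ together generate $E(A)$, and named them $\K_2$ algebras. The
notion has a counterpart for modules.

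\begin{defn}[\cite{CS,ConShel}]
Write $D_2(A)$ for the subalgebra of $E(A)$ generated in cohomological degrees 1
and 2. A graded left $A$-module $M$ is $\K_2$ if
$\Ext_A(M,k)=D_2(A)\star\Ext^0_A(M,k)$, where $\star$ is the Yoneda product.
\end{defn}

Our subject is the main theorem of Conner and Shelton \cite[Theorem 1.2]{ConShel},
which generalizes a result of Backelin and Fr\"oberg \cite{BackFro}.

\begin{thm}\label{mainIntro}
Suppose $\I$ is an ideal of a Koszul algebra $A$, and put $B=A/\I$. If $\I$ is $\K_2$
as a left $A$-module and the action of $B$ on $\Ext_A(B,k)$ is trivial, then the
algebra $B$ is $\K_2$.
\end{thm}

The proof in \cite{ConShel} follows explicit representatives through every page of the
change-of-rings spectral sequence, and then uses a matrix criterion to recognize the
images of the differentials as products. We know of no other proof in this generality.
For ideals with a $d$-linear resolution, $d\ge 4$, Vatne \cite{Vatne} had computed
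$E(B)$ as a vector space from the same spectral sequence. Cassidy and Phan \cite{CP}
obtain the $\K_2$ property for such factors by quoting Theorem \ref{mainIntro}.

We prove the theorem by strengthening its conclusion. If $\Omega^n$ is the $n$-th
syzygy of $k$ over $B$, then dimension shifting and restriction of scalars give a map
\[
E^{n+i}(B)\cong\Ext^i_B(\Omega^n,k)\longrightarrow\Ext^i_A(\Omega^n,k).
\]
We show that the classes lying in $D_2(B)$ already map onto the target, for all $n$
and $i$. For $n=0$ this holds because $A$ is Koszul. For $i=0$ the map is bijective, so
the assertion is the theorem. One long exact sequence takes us from $n$ to $n+1$. No
spectral sequence, matrix criterion or Massey operation is involved, and the proof
quotes nothing beyond the formal properties of $\Ext$.

The idea of studying these restriction maps comes from local algebra. Their
surjectivity, stated dually in terms of $\Tor$, underlies Levin's Golod homomorphisms
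and modules \cite{Levin75,Levin85} and Avramov's small homomorphisms \cite{Avramov}.
Levin \cite{Levin81} used Golod homomorphisms to find generators of Yoneda algebras. In
particular he proved generation in degrees 1 and 2 for a regular local ring modulo a
power of its maximal ideal. Hoffmeier and \c{S}ega \cite{HS} review and continue this
line of work. Our induction is in the same spirit, although it uses none of these
results.

Section \ref{Notation} lists the formal properties we need. Theorem \ref{mainIntro} is
proved in Section \ref{factorK2}, as part of the more general Theorem \ref{main}.
Section \ref{CLmods} plays no part in that proof. It is included so that in Section
\ref{faceRings} we can also recover \cite[Theorem 1.3]{ConShel}:

\begin{thm}\label{faceIntro}
The face ring $k[\D]$ of a simplicial complex $\D$ is $\K_2$ if the Alexander dual of
$\D$ is sequentially Cohen-Macaulay over $k$.
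\end{thm}

We end with an example in which $A$ is not Koszul.

\section{Notation}\label{Notation}

All modules are graded left modules that are bounded below and finite-dimensional in
each degree. Shifts are given by $M(d)_n=M_{n+d}$. We use graded $\Ext$, so
$\Ext^i_A(M,N)$ is the direct sum over $j$ of the spaces $\Ext^{i,j}_A(M,N)$ of
$i$-fold graded extensions of $M$ by $N(-j)$. Homogeneous homomorphisms of any degree
are regarded as elements of $\Ext^0=\Hom$. Yoneda products are written in the order of
composition, so $x\star f$ is the pullback of a class $x$ along a homomorphism $f$.

We use the following textbook facts (see \cite[Chapter III]{MacLane}).

\begin{enumerate}
\item[(Y1)] An exact sequence $0\to L\xrightarrow{\iota}M\to N\to 0$ of $A$-modules has
a class $\theta\in\Ext^1_A(N,L)$, and for $i\ge 0$ it gives an exact sequence
\[
\Ext^i_A(M,k)\xrightarrow{\star\iota}\Ext^i_A(L,k)
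\xrightarrow{\star\theta}\Ext^{i+1}_A(N,k)\to\Ext^{i+1}_A(M,k).
\]
\item[(Y2)] If $(f',f,f'')$ is a morphism from a short exact sequence with class
$\theta$ to one with class $\eta$, then $f'\star\theta=\eta\star f''$.
\item[(Y3)] For modules $M,N$ over $B=A/\I$, restriction of scalars
\[
\rho:\Ext_B(M,N)\to\Ext_A(M,N)
\]
preserves Yoneda products. It is the identity on $\Hom_B(M,N)=\Hom_A(M,N)$, and it
sends the class of a short exact sequence to the class of the same sequence over $A$.
\end{enumerate}

For $b\in B$ let $\mu_b:B\to B$ be right multiplication by $b$. The action of $B$ on
$\Ext_A(B,k)$ is $b\cdot\xi=\xi\star\mu_b$. It is \emph{trivial} if $B_+$ acts as zero.

\section{Componentwise Linear Resolutions}\label{CLmods}

A module $M$ over a Koszul algebra $A$ has a \emph{componentwise linear resolution} if
$\Ext^i_A(AM_j,k)$ is concentrated in internal degree $i+j$ for all $i$ and $j$. Here
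is a direct proof of a fact from \cite[Proposition 4.4]{ConShel}.

\begin{prop}\label{CL}
Over a Koszul algebra $A$, a module $M$ with a componentwise linear resolution is
$\K_2$.
\end{prop}

\begin{proof}
Fix $i$ and $d$. Let $L\subset M$ be the submodule with $L_d=A_1M_{d-1}$ and $L_j=M_j$
for $j\ne d$. The functor $\Ext^{i,i+d}_A(-,k)$ vanishes on the three factors of the
filtration
\[
0\subset AM_{d-1}\subset L_{\ge d-1}\subset L.
\]
For the first this is the hypothesis. The second lives in degrees greater than $d$, so
its $\Ext^i$ lives in degrees greater than $i+d$. The third is a finite iterated
extension of modules $k(-j)$ with $j<d$, and $A$ is Koszul. Hence
$\Ext^{i,i+d}_A(L,k)=0$, and every class in $\Ext^{i,i+d}_A(M,k)$ is pulled back from
$M/L$. As $M/L$ is a finite direct sum of copies of $k(-d)$, such a class lies in
$E^i(A)\star\Ext^0_A(M,k)$. Finally, $E(A)=D_2(A)$.
\end{proof}

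\section{$\K_2$ Factor Algebras}\label{factorK2}

Let $\I$ be an ideal of a graded $k$-algebra $A$, and put $B=A/\I$ and $D=D_2(B)$.
Break the minimal free resolution of $k$ over $B$ into short exact sequences
\begin{equation}\label{syz}
0\to\Omega^{n+1}\xrightarrow{\iota_n}Q^n\to\Omega^n\to 0\qquad(n\ge 0).
\end{equation}
Thus $\Omega^0=k$, $Q^0=B$, $\Omega^1=B_+$, and $\Omega^{n+1}\subset B_+Q^n$. Let
$\theta_n\in\Ext^1_B(\Omega^n,\Omega^{n+1})$ be the class of \eqref{syz}. Put
$\Theta_n=\theta_{n-1}\star\cdots\star\theta_0\in\Ext^n_B(k,\Omega^n)$, with
$\Theta_0=1$, and
\[
U_n=\{\,u\in\Ext_B(\Omega^n,k)\ :\ u\star\Theta_n\in D\,\}.
\]
This is a graded left $D$-submodule of $\Ext_B(\Omega^n,k)$. Since $Q^n$ is free, (Y1)
shows that every class of positive cohomological degree in $\Ext_B(\Omega^n,k)$ has the
form $y\star\theta_n$. In particular,
\begin{equation}\label{shift}
E^n(B)=\Hom_B(\Omega^n,k)\star\Theta_n.
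\end{equation}

The hypothesis on the action of $B$ enters only through the following lemma.

\begin{lemma}\label{trivial}
If $B$ acts trivially on $\Ext^1_A(B,k)$, then $\xi\star\iota_0\in\rho(U_1)$ for every
$\xi\in\Ext^1_A(B,k)$.
\end{lemma}

\begin{proof}
We may assume $\xi$ is the class of an extension
$0\to k(-j)\to X\xrightarrow{p}B\to 0$. Then $\xi\star\iota_0$ is the class of
\[
0\to k(-j)\to p^{-1}(B_+)\to B_+\to 0.
\]
Let $x\in p^{-1}(B_+)$ be homogeneous and put $b=p(x)$. Because $\xi\star\mu_b=0$,
there is an $A$-linear map $g:B\to X$ with $pg=\mu_b$. The ideal $\I$ annihilates
$g(1)$, and it annihilates $x-g(1)\in k(-j)$, so $\I x=0$. The displayed sequence
therefore consists of $B$-modules, and $\xi\star\iota_0=\rho(v)$ for some
$v\in\Ext^1_B(B_+,k)$. Since $v\star\theta_0\in E^2(B)\subset D$, we have $v\in U_1$.
\end{proof}

We can now prove the main theorem. Case (a) contains Theorem \ref{mainIntro}.

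\begin{thm}\label{main}
Suppose that either
\begin{enumerate}
\item[(a)] $A$ is Koszul, or
\item[(b)] $A$ is $\K_2$ and $\rho:E^2(B)\to E^2(A)$ is surjective.
\end{enumerate}
If $\I$ is $\K_2$ as a left $A$-module and $B$ acts trivially on $\Ext^1_A(B,k)$, then
the algebra $B$ is $\K_2$.
\end{thm}

\begin{proof}
We show by induction on $n$ that
\begin{equation}\tag{$*_n$}
\rho(U_n)=\Ext_A(\Omega^n,k).
\end{equation}
In cohomological degree 0, where $\rho$ is the identity, $(*_n)$ says that
$\Hom_B(\Omega^n,k)\subset U_n$. By \eqref{shift} it therefore implies
$E^n(B)\subset D$, and so the theorem will follow.

Since $\I\subset A_{\ge 2}$, the map $\rho:E^1(B)\to E^1(A)$ is bijective, being dual
to $A_1\to B_1$. Under either (a) or (b) it follows that $\rho(D)=E(A)$, which is
$(*_0)$.

Before the inductive step we observe that
\begin{equation}\label{rankone}
\Ext_A(B,k)\star\iota_0\subset\rho(U_1).
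\end{equation}
Indeed, (Y1) for $0\to\I\to A\to B\to 0$ gives a surjection of left $E(A)$-modules
$\Ext_A(\I,k)\to\Ext_A^{\ge 1}(B,k)$. As $\I$ is $\K_2$, the $E(A)$-module
$\Ext_A(B,k)$ is thus generated in cohomological degrees 0 and 1. Pullback along
$\iota_0$ kills the classes of degree 0, and sends those of degree 1 into $\rho(U_1)$
by Lemma \ref{trivial}. Since $\rho(U_1)$ is a module over $\rho(D)=E(A)$, we obtain
\eqref{rankone}.

Now assume $(*_n)$, so that $E^n(B)\subset D$, and let
$x\in\Ext^i_A(\Omega^{n+1},k)$. By $(*_n)$ we have $x\star\rho(\theta_n)=\rho(u)$ for
some $u\in U_n$ of cohomological degree $i+1$. Write $u=y\star\theta_n$. Then
$y\in U_{n+1}$ and $(x-\rho(y))\star\rho(\theta_n)=0$. Applying (Y1) to \eqref{syz},
viewed over $A$, we get
\[
x=\rho(y)+z\star\iota_n\qquad\text{for some } z\in\Ext^i_A(Q^n,k).
\]
It remains to see that $z\star\iota_n\in\rho(U_{n+1})$.

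The module $Q^n$ is a direct sum of shifts $B(-d)$, and only the finitely many summands
with $d\le j$ contribute to $\Ext_A^{i,j}(Q^n,k)$. By additivity we may therefore
assume $z=\xi\star f$, where $\xi\in\Ext^i_A(B,k)$ and $f:Q^n\to B$ is a coordinate
projection. Because $\Omega^{n+1}\subset B_+Q^n$, the map $f$ induces a commutative
diagram of $B$-modules
\[
\begin{CD}
0 @>>> \Omega^{n+1} @>{\iota_n}>> Q^n @>>> \Omega^n @>>> 0\\
@. @V{f'}VV @V{f}VV @V{f''}VV @.\\
0 @>>> B_+ @>{\iota_0}>> B @>>> k @>>> 0.
\end{CD}
\]
By \eqref{rankone} there is $v\in U_1$ with $\xi\star\iota_0=\rho(v)$, and then
\[
z\star\iota_n=\xi\star\iota_0\star f'=\rho(v\star f').
\]
By (Y2) we have $f'\star\theta_n=\theta_0\star f''$, so
\[
(v\star f')\star\Theta_{n+1}=(v\star\theta_0)\star(f''\star\Theta_n)
\in D\star E^n(B)\subset D.
\]
Thus $v\star f'\in U_{n+1}$, which proves $(*_{n+1})$.
\end{proof}

\begin{rmk}
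The hypothesis on the action cannot be omitted, by \cite[Example 5.16]{ConShel}. Nor
can the surjectivity in (b), since Conner and Shelton point out that
\cite[Example 9.3]{CS} rules out simply replacing ``Koszul'' by ``$\K_2$'' in Theorem
\ref{mainIntro}. Case (b) should be compared with \cite[Section 9]{CS}, which treats
factors of $\K_2$ algebras by a normal regular element.
\end{rmk}

\section{Face Rings}\label{faceRings}

Let $\D$ be a simplicial complex whose vertices are the elements of
$[n]=\{1,\dots,n\}$, and let $S=k[x_1,\dots,x_n]$. The face ring is $k[\D]=S/I_\D$,
where $I_\D\subset S_{\ge 2}$ is generated by the squarefree monomials whose supports
are not faces. The Alexander dual $\D^*$ consists of the complements in $[n]$ of the
nonfaces. A complex is \emph{sequentially Cohen-Macaulay} over $k$ if, for every $q$,
the subcomplex generated by its $q$-dimensional faces is Cohen-Macaulay over $k$. All
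Cohen-Macaulay complexes have this property. As in \cite{ConShel}, the link with
resolutions is a theorem of Herzog and Hibi.

\begin{thm}[{\cite[Theorem 2.1]{HH}}]\label{HHthm}
The $S$-module $I_\D$ has a componentwise linear resolution exactly when $\D^*$ is
sequentially Cohen-Macaulay over $k$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{faceIntro}]
The algebra $S$ is Koszul, and $I_\D$ is a $\K_2$ module by Theorem \ref{HHthm} and
Proposition \ref{CL}. As $S$ is commutative, its action on $\Ext_S(k[\D],k)$ can be
computed in the second variable, where $S_+$ acts as zero. Now apply Theorem
\ref{main}(a).
\end{proof}

\section{An Example}

\begin{example}
Let $A=T(V)/R$, with $V=A_1$, be a $\K_2$ algebra whose defining relations have degree
at most $s$. Let $\I\subset A_{\ge s}$ be an ideal, and write $B=A/\I=T(V)/R'$. Under
the usual description of $E^2$ by minimal relations, $\rho:E^2(B)\to E^2(A)$ is dual to
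\[
R/(VR+RV)\longrightarrow R'/(VR'+R'V).
\]
The source lives in degrees at most $s$, and in those degrees the two denominators
coincide. The map is therefore injective, and condition (b) of Theorem \ref{main}
holds.

For instance, let $n\ge 2$ and $A=k[x_1,\dots,x_n]/(x_1^3,\dots,x_n^3)$. This algebra
is not Koszul, but as a graded complete intersection it is $\K_2$
\cite[Corollary 9.2]{CS}. The ideal $\I=(x_1^2\cdots x_n^2)$ lies in $A_{\ge 3}$ and is
isomorphic to $k(-2n)$, so it is a $\K_2$ module. The action of $A/\I$ on
$\Ext_A(A/\I,k)$ is trivial by commutativity. Hence
$k[x_1,\dots,x_n]/(x_1^3,\dots,x_n^3,\ x_1^2\cdots x_n^2)$ is $\K_2$.
\end{example}

\end{document}
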